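\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Absolutely summing commutators and Hankel operators]{Absolutely summing commutators and Hankel operators on Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a nonzero homogeneous singular integral operator on $\R^n$ with smooth kernel. For all $1<p,q<\infty$ and $1\le r<\infty$, we determine the symbols $b$ for which the commutator $[b,T]:L^p\to L^q$ is $r$-summing. The answer is an explicit Triebel--Lizorkin space, which collapses to the constants when its smoothness reaches $1$. For one borderline family of exponents it is an entropy condition instead. This is the counterpart, for absolutely summing operators, of the Schatten class theorems of Peller and Janson--Wolff. As applications, we characterize the $r$-summing Hankel operators from $H^p$ to $L^q$ for all these exponents and, off the borderline, the $r$-summing Volterra-type operators from $H^p$ to $H^q$.
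\end{abstract}
\maketitle

\section{Introduction}

Lef\`evre and Rodr\'iguez-Piazza \cite{LR} determined the $r$-summing Carleson embeddings of Hardy spaces. Bergman spaces were then treated by He, Jreis, Lef\`evre and Lou \cite{HJLL}, and weighted Fock spaces by Chen, He and Wang \cite{CHW}. More recently, Fan, He, Wang and Zeng \cite{FHWZ} completed Garling's classification \cite{Ga} of $r$-summing diagonal operators from $\ell^p$ to $\ell^q$. They used it to describe the $r$-summing embeddings and Hankel operators on Bergman spaces; their paper also refers to independent work on Fock spaces.

The Bergman and Fock results rest on a comparison with diagonal operators between $\ell^p$ spaces. This model does not describe the classical Hankel operators on Hardy spaces, or their real-variable form, the commutators of singular integrals. On Hilbert space, the Schatten class membership of these operators is settled by the theorems of Peller \cite{Pe80} and Janson and Wolff \cite{JW}. Peller \cite{Pe84} also studied nuclear Hankel operators between Hardy spaces. General results on integral operators decide $r$-summability for special exponents, such as $p=q=2$ or $r=q=p'$. However, we know of no earlier description of the $r$-summing Hankel operators even on a single space $H^p$ with $p\ne2$. In this paper we solve the problem for all $1<p,q<\infty$ and $r\ge1$, in every dimension.

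Let $\Omega\in C^\infty(\R^n\setminus\{0\})$ be nonzero, homogeneous of degree $-n$ and of mean zero on the unit sphere. Let $T$ be principal value convolution with $\Omega$; the Hilbert, Riesz and Beurling transforms are examples. For $b\in L^1_{\rm loc}$ and bounded, compactly supported $f$, put
$$C_bf:=[b,T]f=b\,Tf-T(bf).$$
Write $\la b\ra_E$ for the average of $b$ over $E$, and set
$$\omega_j(z):=\big\la|b-\la b\ra_{B(z,2^j)}|\big\ra_{B(z,2^j)},\qquad
\|b\|_{F^s_{\kappa,c}}:=\Big\|\Big(\sum_{j\in\mathbb Z}(2^{-js}\omega_j)^c\Big)^{1/c}\Big\|_{L^\kappa}.$$
For $0<s<1$ and $1<\kappa,c<\infty$ this is the homogeneous Triebel--Lizorkin seminorm (cf.\ \cite[Section 3.5]{Tr}). It defines a Besov space if $c=\kappa$ and a fractional Sobolev (potential) space if $c=2$.

\begin{definition}
An operator $U:X\to Y$ between Banach spaces is $r$-summing if, for some $C$ and all finite families $(f_k)\subset X$,
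$$\sum_k\|Uf_k\|^r\le C^r\sup_{\|h\|_{X^*}\le1}\sum_k|h(f_k)|^r.$$
The least such $C$ is denoted by $\pi_r(U)$.
\end{definition}

Throughout, $1<p,q<\infty$, $1\le r<\infty$ and $a:=p'$. Define $\kappa$ and $c$ by the table
$$\begin{array}{c|l|c|c}
&\text{range}&\kappa&c\\ \hline
\mathrm{(A)}&q\le2\le a&(1/a+1/q-1/2)^{-1}&2\\
\mathrm{(B)}&r\le a,\ q>\min(a,2)&a&\min\{q,\max(r,2)\}\\
\mathrm{(C)}&a<r<q&r&r\\
\mathrm{(D)}&a\le2,\ q\le\max(a,r)&q&\max\{a,\min(r,2)\}\\
\mathrm{(E)}&2<a<r,\ 2<q\le r&(\theta/a+(1-\theta)/r)^{-1}&q
\end{array}$$
where in (E) the number $\theta\in[0,1)$ is given by $1/q=\theta/2+(1-\theta)/r$. The five ranges cover all triples. Only (A) and (D) overlap, and there they agree. Put
$$s:=n\Big(\frac1p-\frac1q+\frac1\kappa\Big).$$
In every case $1<\kappa,c<\infty$ and $0<s<n$. We call $(p,q,r)$ \emph{exceptional} if $r<q=p'<2$. Our main result reads as follows.

\begin{theorem}\label{main}
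Let $b\in L^1_{\rm loc}(\R^n)$.
\begin{enumerate}
\item Suppose that $(p,q,r)$ is not exceptional and $s<1$. Then $C_b$ extends to an $r$-summing operator from $L^p$ to $L^q$ if and only if $b\in F^s_{\kappa,c}$. Moreover,
$$\pi_r(C_b)\asymp\|b\|_{F^s_{\kappa,c}}.$$
\item Suppose that $s\ge1$. Then $C_b:L^p\to L^q$ is $r$-summing if and only if $b$ is constant.
\item Suppose that $(p,q,r)$ is exceptional, and let $K(x,y)=(b(x)-b(y))\Omega(x-y)$. Then $C_b:L^p\to L^q$ is $r$-summing if and only if, for some positive $W\in L^1$,
\begin{equation}\label{ent}
\iint|K(x,y)|^q\Big(1+\log_+\frac{|K(x,y)|^q}{W(x)W(y)}\Big)dx\,dy<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

For $n=1$ we always have $s<1$, and the theorem transfers to the circle (Theorem \ref{hankel}). Taking $q=p$, we find that the Hankel operator $H_{\bar g}$ with analytic symbol $g$ is $r$-summing on $H^p$ if and only if $g$ belongs to
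$$\begin{cases}
F^{1/2}_{2,2}\ \text{(the Dirichlet space)},&1<p\le2,\ r\ge1,\\
F^{1/p'}_{p',2},&p>2,\ r\le p',\\
F^{1/r}_{r,r},&p>2,\ p'<r<p,\\
F^{1/p}_{p,2},&p>2,\ r\ge p.
\end{cases}$$
By \cite{Pe80,JW}, it follows that for $p'<r<p$ \emph{a Hankel operator or a commutator is $r$-summing on $H^p$ or $L^p$ exactly when it lies in the Schatten class $S_r$ on $H^2$ or $L^2$}. For Hankel operators this fails at $r=p'$ and $r=p$, where Sobolev spaces replace Besov spaces. For $n\ge2$, nonzero $r$-summing commutators on $L^p$ exist if and only if $\min(p,r)>n$.

The exponent $\kappa$ is the one found for diagonal operators in \cite{Ga,FHWZ}. The second exponent $c$ has no counterpart there. It records how nested cubes interact, and it jumps across several boundaries of the table. Most of our work goes into finding it. We factor a dyadic sequence along its partial square functions, in the spirit of \cite{Ve}. We then group the cubes into blocks that satisfy an embedding of Jawerth--Franke type, and select blocks at random. One selection gives both the upper bound in (B) and the lower bound in (D). Random signs, used for Carleson embeddings in \cite{LR,CHW}, link the dyadic model to the operator. In case (E) we combine the blocks with the interpolation and Rosenthal inequality arguments of \cite{FHWZ}. The exceptional case relies on the classical link, due to Schwartz and Kwapie\'n, between summing operators and stable laws.

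Section \ref{pre} collects preliminary results, and Section \ref{proof} contains the proof of Theorem \ref{main}. In Section \ref{app} we treat Hankel and Volterra-type operators on the disc.

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the exponents and other fixed data, and $A\asymp B$ if also $B\lesssim A$. The pairing $\la f,h\ra=\int fh$ is bilinear, $M$ is the Hardy--Littlewood maximal operator, and $M_uf=(M|f|^u)^{1/u}$. A cube $I$ has centre $z_I$, side length $\ell(I)$ and characteristic function $\chi_I$. The $\epsilon_I$ are independent random signs.

\section{Preliminaries}\label{pre}

\subsection{Absolutely summing operators}
The following facts are in \cite{DJT}. The $r$-summing operators form a Banach ideal containing the nuclear operators, and $\pi_t\le\pi_r$ for $t\ge r$. The sums in the definition may be replaced by integrals. If $p>2$ and $1\le t<p'$, then
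\begin{equation}\label{cot}
\pi_1(U)\lesssim\pi_t(U)\quad\text{for every operator }U:L^p\to Y;
\end{equation}
see \cite[Corollary 11.16]{DJT}. We freely use the Khintchine--Kahane inequalities and the Fefferman--Stein maximal inequality. We also use Rosenthal's inequality: for independent $X_i\ge0$ and $t\ge1$,
$$\E\Big(\sum X_i\Big)^t\lesssim\Big(\sum\E X_i\Big)^t+\sum\E X_i^t.$$

\subsection{Estimates involving dyadic sequences}
For a sequence $x=(x_I)$ indexed by the dyadic cubes of $\R^n$, or by the dyadic arcs of $\T$, put
$$\|x\|_{u,v}:=\Big\|\Big(\sum_I\big(|I|^{-1/u}|x_I|\big)^v\chi_I\Big)^{1/v}\Big\|_{L^u},\qquad0<u<\infty,\ 0<v\le\infty.$$
Let $E_{u,v}$ be the corresponding space; these are the sequence spaces of \cite{FJ}. Products and powers of sequences are taken entrywise. Note that $\|x\|_u:=\|x\|_{u,u}$ is the $\ell^u$ norm, that $\|x\|_{u,v}$ decreases in $v$, and that H\"older's inequality holds in both indices. By Minkowski's inequality,
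\begin{equation}\label{mink}
\|x\|_{u,2}\le\|x\|_2\quad(u\ge2),\qquad\|x\|_2\le\|x\|_{u,2}\quad(u\le2).
\end{equation}
We also have the Sobolev embedding
\begin{equation}\label{sob}
\|x\|_{u_1,v}\lesssim\|x\|_{u_0,\infty},\qquad u_0<u_1.
\end{equation}
Indeed, let $G=\sup_I|I|^{-1/u_0}|x_I|\chi_I$ have norm $1$ in $L^{u_0}$. On $I$ we have $|I|^{-1/u_1}|x_I|\le\min\{|I|^{-1/u_1},G|I|^{1/u_0-1/u_1}\}$. The $\ell^v$ sum of these bounds over a chain of cubes is $\lesssim G^{u_0/u_1}$.

A \emph{finite tree} consists of all dyadic subcubes of one dyadic cube, down to a fixed generation. The dyadic cubes are exhausted by $2^n$ increasing sequences of finite trees. In the rest of this subsection all sequences live on a finite tree, and no constant depends on the tree. A positive sequence $\rho$ is \emph{regular} if $\rho_I\asymp\rho_J$ whenever $I$ is a child of $J$.

A \emph{shift} is one of the $2^n$ maps sending a cube to its $i$-th child, or the inverse of such a map. We set $(x\circ\tau)_I=0$ where the shift $\tau$ is undefined. By the Fefferman--Stein inequality, $x\mapsto x\circ\tau$ is bounded on $E_{u,v}$ for $1<u,v<\infty$.

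\begin{lemma}\label{reg}
Let $N$ be a monotone norm such that $N(x\circ\tau)\lesssim N(x)$ for all shifts $\tau$. Then every nonzero $\lambda\ge0$ has a regular majorant $\lambda^*$ with $N(\lambda^*)\le2N(\lambda)$.
\end{lemma}
\begin{proof}
We use Rubio de Francia's iteration. Let $Sx=\sum_\tau x\circ\tau$, let $C$ bound the norm of $S$, and put $\lambda^*=\sum_{k\ge0}(2C)^{-k}S^k\lambda$. Then $S\lambda^*\le2C\lambda^*$, which gives regularity.
\end{proof}

For a regular $\rho$, let $\B(\rho)$ be the partition of the tree into \emph{blocks} on which both $\ell(I)$ and $\lfloor\log_2\rho_I\rfloor$ are constant. Let $\B_l(\rho)$ be its refinement in which the $l$-th dyadic ancestor of $I$ is also constant. The restriction of $x$ to a block $\beta$ is denoted by $x_\beta$.

\begin{lemma}\label{block}
Let $\rho$ be regular. If $2<u<\infty$, then
\begin{equation}\label{fr}
\|x\|_{u,2}\lesssim\sum_{l\ge0}(1+l)2^{-nl(\frac12-\frac1u)}\Big(\sum_{\beta\in\B_l(\rho)}\|x_\beta\|_2^u\Big)^{1/u}\lesssim\Big(\sum_{\beta\in\B(\rho)}\|x_\beta\|_2^u\Big)^{1/u}.
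\end{equation}
If $1<u<2$, then
\begin{equation}\label{ja}
\sum_{\beta\in\B(\rho)}\|y_\beta\|_2^u\lesssim\|y\|_{u,2}^u.
\end{equation}
\end{lemma}
\begin{proof}
Let $t=u/2>1$ and $\alpha_I=|x_I|^2|I|^{-1/t}$, so that $\|x\|_{u,2}^2=\|\sum\alpha_I\chi_I\|_{L^t}$. We begin with a standard estimate of Wolff type. Take $h\ge0$ with $\|h\|_{L^{t'}}=1$. Form its principal cubes $J$ by starting from the top cube and stopping whenever the average of $h$ more than doubles. These cubes satisfy $\sum_J\la h\ra_J^{t'}|J|\lesssim1$, and
$$\int h\sum_I\alpha_I\chi_I\le2\sum_{J\text{ principal}}\la h\ra_J\sum_{I\subseteq J}\alpha_I|I|.$$
H\"older's inequality therefore gives
$$\|x\|_{u,2}^2\lesssim\Big(\sum_J\Big(\sum_{I\subseteq J}\Big(\frac{|I|}{|J|}\Big)^{1/t'}|x_I|^2\Big)^t\Big)^{1/t}
\le\sum_{l\ge0}2^{-nl/t'}\Big(\sum_J\|x_{J,l}\|_2^u\Big)^{2/u},$$
where $x_{J,l}$ is the restriction of $x$ to the $l$-th generation below $J$. By regularity, $\log_2\rho$ oscillates by $O(l)$ on this generation, so the generation is a union of $O(1+l)$ blocks of $\B_l(\rho)$. This proves the first inequality in \eqref{fr}. The second holds because $\B_l(\rho)$ refines $\B(\rho)$ and $u>2$. Finally, \eqref{ja} follows by duality from \eqref{fr} with exponent $u'$, since $\sum|x_Iy_I|\le\|x\|_{u',2}\|y\|_{u,2}$.
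\end{proof}

\begin{lemma}\label{fact}
Let $\lambda$ be regular with $\|\lambda\|_{\kappa,c}=1$. There are regular sequences $w,\delta$ with values in $(0,1]$ such that
\begin{equation}\label{wd}
\lambda=w^{1/\kappa}\delta^{1/c},\qquad\|w^{1/u}\delta^{1/v}\|_{u,v}\asymp1\quad(0<u<\infty,\ 0<v\le\infty).
\end{equation}
For $\beta\in\B(\delta)$ put $\delta_\beta=\min_{I\in\beta}\delta_I$. Let $\eta_\beta$ be independent $\{0,1\}$-valued variables with means $\delta_\beta$, and let $\eta_I=\eta_\beta$ for $I\in\beta$. Then
\begin{equation}\label{eta}
\E\|w^{1/u}\eta\|_{u,2}^u\asymp1\qquad(0<u<\infty).
\end{equation}
\end{lemma}
\begin{proof}
Put
$$G_I=\Big(\sum_{J\supseteq I}(|J|^{-1/\kappa}\lambda_J)^c\Big)^{1/c},\qquad w_I=|I|G_I^\kappa,\qquad\delta_I=\big(|I|^{-1/\kappa}\lambda_I/G_I\big)^c.$$
These sequences are regular, and $\lambda=w^{1/\kappa}\delta^{1/c}$. The function $G=\sup_IG_I\chi_I$ satisfies $\int G^\kappa=1$, so $w\le1$. Let $\hat I$ be the parent of $I$, with $G_{\hat I}=0$ at the top. Then $\delta_I=1-(G_{\hat I}/G_I)^c$, and hence $\delta_IG_I^\gamma\asymp G_I^\gamma-G_{\hat I}^\gamma$ for every $\gamma>0$. Telescoping gives
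\begin{equation}\label{tel}
\sum_{I\ni z}\delta_IG_I^\gamma\asymp G(z)^\gamma.
\end{equation}
Taking $\gamma=\kappa v/u$ proves \eqref{wd}; the case $v=\infty$ is immediate.

Distinct cubes containing $z$ lie in distinct blocks. Thus $Y=\sum_{I\ni z}G_I^\gamma\eta_I$ is a sum of independent variables. By \eqref{tel} and Rosenthal's inequality, $\E Y^t\asymp G(z)^{\gamma t}$ for $t\ge1$. By H\"older's inequality this extends to all $t>0$. Take $\gamma=2\kappa/u$ and $t=u/2$, and integrate in $z$.
\end{proof}

\subsection{Estimates involving oscillations}
Define $\omega^u_j$ like $\omega_j$, with the $L^u$ average in place of the $L^1$ average. The next lemma is well known, and we include its short proof.

\begin{lemma}\label{osc}
If $u\ge1$ and $s/n>1/\min(\kappa,c)-1/u$, then
$$\Big\|\Big(\sum_j(2^{-js}\omega_j^u)^c\Big)^{1/c}\Big\|_{L^\kappa}\lesssim\|b\|_{F^s_{\kappa,c}}.$$
\end{lemma}
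\begin{proof}
Choose $t<\min(\kappa,c)$ with $t\le u$ and $n(1/t-1/u)<s$. Let $B=B(z,2^j)$. For almost every $y\in B$ we have $|b(y)-\la b\ra_B|\lesssim\sum_{l\le j+1}\omega_l(y)$. Also $\omega_l(y)\lesssim\omega_{l+1}(y')$ when $|y-y'|<2^l$. Consequently, for $l\le j+1$,
$$\sup_B\omega_l\lesssim2^{(j-l)n/t}M_t\omega_{l+1}(z),\qquad\la\omega_l^t\ra_B^{1/t}\lesssim M_t\omega_{l+1}(z).$$
Interpolating between these bounds, we get
$$\omega_j^u(z)\lesssim\sum_{l\le j+1}2^{(j-l)n(1/t-1/u)}M_t\omega_{l+1}(z).$$
Now apply Young's inequality in $j$ and the Fefferman--Stein inequality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Until Subsection \ref{exc}, the triple $(p,q,r)$ is not exceptional.

\subsection{The dyadic upper bound}
Put $v=\min(q,2)$ in case (B), and $v=\min(a,2)$ in the other cases.

\begin{proposition}\label{up}
Let $u>\max(a,v)$, and let the functions $m_I$ satisfy
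\begin{equation}\label{bump}
\int|m_Ih|\lesssim|I|^{1/p}\inf_IM_{u'}h\quad\text{for all }h.
\end{equation}
Then for every $\lambda\ge0$, the map $f\mapsto(\lambda_I\la f,m_I\ra)_I$ from $L^p$ to $E_{q,2}$ has $r$-summing norm $\lesssim\|\lambda\|_{\kappa,c}$.
\end{proposition}
\begin{proof}
By monotone convergence and Lemma \ref{reg}, we may assume that $\lambda$ is a regular sequence on a finite tree with $\|\lambda\|_{\kappa,c}=1$. Let $w,\delta,\eta$ be as in Lemma \ref{fact}. By \eqref{bump},
$$\sum_I|y_I|\int|m_Ih_I|\lesssim\int\sum_I|I|^{-1/a}|y_I|\chi_IM_{u'}h_I.$$
Since $u'<\min(p,v')$, the Fefferman--Stein inequality in $L^p(\ell^{v'})$ and duality give
\begin{equation}\label{syn}
\Big\|\Big(\sum_I|y_Im_I|^v\Big)^{1/v}\Big\|_{L^a}\lesssim\|y\|_{a,v}.
\end{equation}
Let $t\ge1$, and let $(f_k)$ satisfy $\sum_k|\la f_k,h\ra|^t\le\|h\|_{L^a}^t$ for all $h$. Put $x^k=(\la f_k,m_I\ra)_I$. As $v\le2$, we have
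\begin{equation}\label{K}
\sum_k\|yx^k\|_2^t\asymp\E\sum_k\Big|\Big\la f_k,\sum_I\epsilon_Iy_Im_I\Big\ra\Big|^t\le\E\Big\|\sum_I\epsilon_Iy_Im_I\Big\|_{L^a}^t\lesssim\|y\|_{a,v}^t.
\end{equation}
In particular, $\sum_k|x^k_I|^t\lesssim1$ for each $I$. We shall prove that $\sum_k\|\lambda x^k\|_{q,2}^t\lesssim1$, with $t=r$ unless otherwise stated.

\smallskip
{\bf Case (A).} Put $y=w^{1/a}\delta^{1/2}$, so that $\lambda=w^{1/q-1/2}y$. By H\"older's inequality and \eqref{wd}, $\|\lambda x\|_{q,2}\lesssim\|yx\|_2$ and $\|y\|_{a,2}\asymp1$. Apply \eqref{K}.

\smallskip
{\bf Case (B).} If $c=2$, then $q\ge2$, and we apply \eqref{mink} and \eqref{K} with $y=\lambda$.

If $c<2$, then $r\le a<q=c=v$. Let $\xi_I$ be independent standard symmetric $q$-stable variables, and put $Z=\sum\xi_I\lambda_Im_I$. Then $\|\lambda x^k\|_{q,2}^r\le\|\lambda x^k\|_q^r\asymp\E|\la f_k,Z\ra|^r$. Hence, by \eqref{syn},
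$$\sum_k\|\lambda x^k\|_{q,2}^r\lesssim\big(\E\|Z\|_{L^a}^a\big)^{r/a}\asymp\Big\|\Big(\sum_I|\lambda_Im_I|^q\Big)^{1/q}\Big\|_{L^a}^r\lesssim1.$$

If $c>2$, then $c=\min(q,r)\le a$, and it suffices to take $t=c$. Here $\lambda=w^{1/a}\delta^{1/c}$. By \eqref{sob} and \eqref{fr},
$$\|\lambda x\|_{q,2}^c\lesssim\|\lambda x\|_{c,2}^c\lesssim\sum_{\beta\in\B(\delta)}\delta_\beta\|(w^{1/a}x)_\beta\|_2^c\le\E\|w^{1/a}\eta x\|_2^c.$$
Now \eqref{K} and \eqref{eta} give $\sum_k\|\lambda x^k\|_{q,2}^c\lesssim\E\|w^{1/a}\eta\|_{a,2}^c\lesssim1$.

\smallskip
{\bf Case (C).} By \eqref{sob}, $\sum_k\|\lambda x^k\|_{q,2}^r\lesssim\sum_I\lambda_I^r\sum_k|x_I^k|^r\lesssim1$.

\smallskip
{\bf Case (D).} If $r\ge a$, then $r\ge\max(q,c)$. Since $c\le2$, Minkowski's inequality yields
$$\sum_k\|\lambda x^k\|_{q,2}^r\le\sum_k\|\lambda x^k\|_{q,c}^r\le\Big\|\lambda\Big(\sum_k|x^k|^r\Big)^{1/r}\Big\|_{q,c}^r\lesssim1.$$
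If $r<a=2$, we are in case (A). If $r<a<2$, then $c=v=a$, and $q<a$ because the triple is not exceptional. By \eqref{cot} it suffices to take $t=q$. With $y^z_I=|I|^{-1/q}\lambda_I\chi_I(z)$, estimate \eqref{K} gives
$$\sum_k\|\lambda x^k\|_{q,2}^q=\int\sum_k\|y^zx^k\|_2^q\,dz\lesssim\int\|y^z\|_a^q\,dz=\|\lambda\|_{q,a}^q=1.$$

\smallskip
{\bf Case (E).} Put $y=w^{1/a}\delta^{1/2}$, $\sigma=(w\delta)^{1/r}$ and $\rho=y/\sigma$. Then $\lambda=y^\theta\sigma^{1-\theta}$ and $\|y\|_{a,2}\asymp\|\sigma\|_r\asymp1$. On a block $\beta\in\B_l(\rho)$ the ratio $\rho$ is constant up to a factor $2$, so
$$\|(\lambda x)_\beta\|_2\asymp\|(yx)_\beta\|_2^\theta\,\|(\sigma x)_\beta\|_2^{1-\theta}.$$
H\"older's inequality, first in $\beta$ and then in $k$, together with \eqref{K} gives
\begin{align*}
\sum_k\Big(\sum_{\beta\in\B_l(\rho)}\|(\lambda x^k)_\beta\|_2^q\Big)^{r/q}
&\lesssim\Big(\sum_k\|yx^k\|_2^r\Big)^\theta\Big(\sum_\beta\sum_k\|\sigma_\beta x^k\|_2^r\Big)^{1-\theta}\\
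&\lesssim\Big(\sum_\beta\|\sigma_\beta\|_{a,2}^r\Big)^{1-\theta}.
\end{align*}
A block consists of at most $2^{nl}$ disjoint cubes. Hence $\|\sigma_\beta\|_{a,2}=\|\sigma_\beta\|_a\le2^{nl(1/a-1/r)}\|\sigma_\beta\|_r$. Since $1/2-1/q=(1-\theta)(1/2-1/r)$, the first inequality in \eqref{fr} now shows that
$$\Big(\sum_k\|\lambda x^k\|_{q,2}^r\Big)^{1/r}\lesssim\sum_{l\ge0}(1+l)2^{-nl(1-\theta)(1/2-1/a)}.$$
The series converges because $\theta<1$ and $a>2$.
\end{proof}

\subsection{The dyadic lower bound}

\begin{proposition}\label{low}
Let $X$ be a closed subspace of $L^p$, and let $\phi_I\in X$ satisfy
\begin{equation}\label{LP}
\big\|(|I|^{-1/p}\la h,\phi_I\ra)_I\big\|_{a,2}\lesssim\|h\|_{L^a}\quad\text{for all }h.
\end{equation}
Let $U:X\to Y$ be $r$-summing. Suppose that $\lambda\ge0$ and that, for all finitely supported $x$,
\begin{equation}\label{dom}
\|\lambda x\|_{q,2}\lesssim\E\Big\|U\sum_I\epsilon_Ix_I|I|^{-1/p}\phi_I\Big\|_Y.
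\end{equation}
Then $\|\lambda\|_{\kappa,c}\lesssim\pi_r(U)$.
\end{proposition}
\begin{proof}
We may work on a finite tree. For $t\ge r$, let $N_t(\lambda)$ be the least $N$ such that
\begin{equation}\label{N}
\int\|\lambda x\|_{q,2}^t\,d\nu(x)\le N^t\sup_{\|y\|_{a,2}\le1}\int\|yx\|_2^t\,d\nu(x)
\end{equation}
for every finitely supported positive measure $\nu$ on sequences. Apply the definition of $\pi_t(U)$ to the random sums in \eqref{dom}. Khintchine's inequality and \eqref{LP} then give $N_t(\lambda)\lesssim\pi_t(U)\le\pi_r(U)$. So it is enough to show that $\|\lambda\|_{\kappa,c}\lesssim N_t(\lambda)$ for one $t\ge r$. Again $t=r$ unless otherwise stated.

The functional $N_t$ is a monotone norm. For a shift $\tau$, put $x'=x\circ\tau^{-1}$. Then $(\lambda\circ\tau)x=(\lambda x')\circ\tau$ and $\|yx'\|_2=\|(y\circ\tau)x\|_2$. Since shifts are bounded on $E_{q,2}$ and $E_{a,2}$, we get $N_t(\lambda\circ\tau)\lesssim N_t(\lambda)$. By Lemma \ref{reg} we may thus assume that $\lambda$ is regular with $\|\lambda\|_{\kappa,c}=1$. It remains to find $\nu$ for which the left side of \eqref{N} is $\gtrsim1$ and the supremum is $\lesssim1$. Let $w,\delta,\eta$ be as in Lemma \ref{fact}, and let $e_I$ denote the unit sequences.

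\smallskip
{\bf Case (A).} Take the point mass at $x=w^{1/2-1/a}$. By H\"older's inequality and \eqref{wd}, $\|yx\|_2\lesssim\|y\|_{a,2}$ and $\|\lambda x\|_{q,2}=\|w^{1/q}\delta^{1/2}\|_{q,2}\asymp1$.

\smallskip
{\bf Case (B).} Suppose first that $c=\max(r,2)$. Then $\|\cdot\|_{a/r,c/r}$ is a monotone norm, and $\lambda^r$ is a unit vector for it. By the Hahn--Banach theorem there is $\gamma\ge0$ with
$$\sum_I\gamma_I\lambda_I^r=1,\qquad\sum_I\gamma_I|y_I|^r\le\|y\|_{a,c}^r\le\|y\|_{a,2}^r\quad\text{for all }y.$$
Give $e_I$ the mass $\gamma_I$.

Otherwise $c=q$. Take $t=a$, and let $\nu$ be the image of Lebesgue measure on the top cube under $z\mapsto x^z$, where $x_I^z=|I|^{-1/a}\chi_I(z)$. Then $\int\|yx^z\|_2^a\,dz=\|y\|_{a,2}^a$. The cubes containing $z$ have pairwise disjoint subsets of at least half their measure, so $\|\lambda x^z\|_{q,2}\gtrsim\|\lambda x^z\|_q$. Finally, $\int\|\lambda x^z\|_q^a\,dz=\|\lambda\|_{a,q}^a=1$.

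\smallskip
{\bf Case (C).} Give each $e_I$ mass $1$. The left side of \eqref{N} equals $1$, and $\|y\|_r\lesssim\|y\|_{a,2}$ by \eqref{sob}.

\smallskip
{\bf Case (D).} If $c=2$, take the point mass at $x\equiv1$ and use \eqref{mink}.

If $c<2$, then $c=\max(a,r)\ge q$. Take $t=c$, and let $\nu$ be the law of the random sequence $x_I=\delta_\beta^{-1/c}\eta_\beta$, where $I\in\beta\in\B(\delta)$. Since $c<2$, estimates \eqref{ja} and \eqref{sob} give
$$\E\|yx\|_2^c\le\sum_{\beta\in\B(\delta)}\|y_\beta\|_2^c\lesssim\|y\|_{c,2}^c\lesssim\|y\|_{a,2}^c.$$
On the other hand, $\lambda x\ge w^{1/q}\eta$. By \eqref{eta},
$$\E\|\lambda x\|_{q,2}^c\ge\big(\E\|w^{1/q}\eta\|_{q,2}^q\big)^{c/q}\gtrsim1.$$

\smallskip
{\bf Case (E).} Put $d=w^{(1-2/a)/(1-2/r)}\le1$. Let the $x_I$ be independent, equal to $d_I^{-1/r}$ with probability $d_I$ and to $0$ otherwise. Then
$$\E x_I^2=w_I^{1-2/a},\qquad\E x_I^r=1,\qquad\E x_I^q=w_I^{q\theta(1/2-1/a)}.$$
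By Rosenthal's inequality, H\"older's inequality, \eqref{wd} and \eqref{sob},
$$\E\|yx\|_2^r\lesssim\|w^{1/2-1/a}y\|_2^r+\|y\|_r^r\lesssim\|y\|_{a,2}^r.$$
Moreover $1/\kappa+\theta(1/2-1/a)=1/q$ and $2<q\le r$, so
$$\big(\E\|\lambda x\|_{q,2}^r\big)^{q/r}\ge\E\|\lambda x\|_q^q=\sum_Iw_I\delta_I\asymp1.$$
This completes the proof.
\end{proof}

\subsection{Sufficiency}
Let $s<1$ and $\|b\|_{F^s_{\kappa,c}}=1$. We first check that
\begin{equation}\label{room}
\frac sn+\frac1{\max(a,v)}>\frac1{\min(\kappa,c)}.
\end{equation}
Outside case (B), the left side is $1/q'+1/\kappa>1/\kappa$. It also exceeds $1/c$: it equals $1/2+1/a$ in (A), we have $c=\kappa$ in (C), it equals $1$ in (D), and $1/q'>1/q$ in (E). In case (B) we have $s/n=1/q'$. The left side is then $1$ if $q<2$. If $q\ge2$, it is at least $\min(1,1/2+1/a)$, while $c\ge2$ and $\kappa=a$. This proves \eqref{room}.

We can therefore fix $u>\max(a,v)$ for which Lemma \ref{osc} applies. In particular, $b\in L^u_{\rm loc}$.

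Let $\psi$ run through the $2^n-1$ generators of a compactly supported $C^1$ wavelet basis. Let $\psi_J$ be the corresponding wavelets, normalized in $L^\infty$. If $F\in L^1_{\rm loc}$ and $\la|F|\ra_{B(0,R)}\to0$ as $R\to\infty$, then the wavelet characterization of $L^q$ (see \cite{Me}) gives
$$\|F\|_{L^q}\lesssim\sum_\psi\big\|(|J|^{1/q-1}\la F,\psi_J\ra)_J\big\|_{q,2}.$$
This applies to $F=C_bf$ when $f$ is bounded with compact support. Indeed, $\omega_j\lesssim2^{j(s-n/\kappa)}$, so $\la|b|\ra_{B(0,R)}=O(R^s)$ for large $R$. Also $|C_bf(x)|=O(|x|^{-n}(1+|b(x)|))$ for large $x$, and $s<n$.

Let $T^t$ be the transpose of $T$. Then
$$\la C_bf,\psi_J\ra=\big\la Tf,(b-\la b\ra_J)\psi_J\big\ra-\big\la f,(b-\la b\ra_J)T^t\psi_J\big\ra.$$
Let $\varphi_J$ stand for either $\psi_J$ or $T^t\psi_J$. In both cases $|\varphi_J(y)|\lesssim(1+|y-z_J|/\ell(J))^{-n-1}$. Put $A_J^0=J$ and $A_J^i=2^iJ\setminus2^{i-1}J$ for $i\ge1$, and define
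$$O_J^i=\big\la|b-\la b\ra_J|^u\big\ra_{2^iJ}^{1/u},\qquad\lambda_J^i=|J|^{1/q-1/p}O_J^i,\qquad
m_J^i=\frac{2^i(b-\la b\ra_J)\varphi_J\chi_{A_J^i}}{|J|^{1/a}O_J^i},$$
with $m_J^i=0$ if $O_J^i=0$. Then
$$|J|^{1/q-1}(b-\la b\ra_J)\varphi_J=\sum_{i\ge0}2^{-i}\lambda_J^im_J^i.$$
The function $m_J^i$ is supported in $2^iJ$, and $\la|m_J^i|^u\ra_{2^iJ}^{1/u}\lesssim2^{-in}|J|^{-1/a}$. By H\"older's inequality, \eqref{bump} holds uniformly in $i$.

If $z\in J$ and $\ell(J)=2^j$, then $O_J^i\lesssim\sum_{l=0}^{i+n}\omega^u_{j+l}(z)$. Since $|J|^{1/q-1/p-1/\kappa}=\ell(J)^{-s}$, Lemma \ref{osc} gives $\|\lambda^i\|_{\kappa,c}\lesssim2^{is}$. As $T$ is bounded on $L^p$, Proposition \ref{up} yields
$$\pi_r(C_b)\lesssim\sum_{i\ge0}2^{-i}2^{is}\lesssim1.$$

\subsection{Necessity}
Let $\phi$ be a smooth function of mean zero supported in $\{1<|y|<2\}$, and let $L$ be a large integer. Put $\phi_I(y)=\phi((y-z_I)/(2^L\ell(I)))$. Then \eqref{LP} is the Littlewood--Paley inequality (see \cite{FJ}), with a constant depending on $L$.

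For an $r$-summing operator $U:L^p\to L^q$, let $\mu_I=\la|U\phi_I|\ra_{3I}$ and $\lambda_I=|I|^{1/q-1/p}\mu_I$. We have $\mu_I\lesssim M(U\phi_I)$ on $I$. The Fefferman--Stein and Khintchine inequalities thus give \eqref{dom}:
$$\|\lambda x\|_{q,2}\lesssim\Big\|\Big(\sum_I|x_I|^2|I|^{-2/p}|U\phi_I|^2\Big)^{1/2}\Big\|_{L^q}\asymp\E\Big\|U\sum_I\epsilon_Ix_I|I|^{-1/p}\phi_I\Big\|_{L^q}.$$
By Proposition \ref{low},
\begin{equation}\label{test}
\Big\|\Big(\sum_I(\ell(I)^{-s}\mu_I)^c\chi_I\Big)^{1/c}\Big\|_{L^\kappa}\le C_{\phi,L}\,\pi_r(U).
\end{equation}

{\bf The case $s<1$.} Let $U=C_b$. Since $\Omega$ is not constant on the annulus, we can choose $\phi$ with $T\phi(0)=1$. Fix $z\in I$ with $\ell(I)=2^j$. Put $B=B(z,2^j)\subset3I$ and $b_0=b-\la b\ra_B$. For $x\in B$ we have $C_b\phi_I(x)=b_0(x)T\phi_I(x)-T(b_0\phi_I)(x)$. The smoothness of $\Omega$ gives
$$|T\phi_I(x)-1|\lesssim2^{-L},\qquad|T(b_0\phi_I)(x)-T(b_0\phi_I)(z_I)|\lesssim2^{-L}\la|b_0|\ra_{B(z,2^{j+L+2})}.$$
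Averaging $|b_0(x)-T(b_0\phi_I)(z_I)|$ over $B$, we obtain
\begin{equation}\label{abs}
\omega_j(z)\le C\mu_I+C2^{-L}\sum_{l=0}^{L+2}\omega_{j+l}(z),
\end{equation}
where $C$ does not depend on $L$.

We absorb the last term, much as in \cite{Hy}. By the main theorem of \cite{Hy}, boundedness of $C_b:L^p\to L^q$ implies that $b$ lies in $\mathrm{BMO}$ if $p=q$, is H\"older continuous of order $n(1/p-1/q)$ if $p<q$, and lies in $L^{pq/(p-q)}+\mathbb C$ if $p>q$. In each case $\omega_j=O(2^{jn(1/p-1/q)})$, that is, $2^{-js}\omega_j=O(2^{-jn/\kappa})$. Thus $(2^{-js}\omega_j(z))_{j\ge j_0}\in\ell^c$ for every $j_0$.

Multiply \eqref{abs} by $2^{-js}$ and take $\ell^c$ norms over $j\ge j_0$. The last term contributes at most $C'2^{-L(1-s)}$ times the left side, so it is absorbed for a fixed large $L$. Letting $j_0\to-\infty$ and using \eqref{test}, we conclude that $\|b\|_{F^s_{\kappa,c}}\lesssim\pi_r(C_b)$. This proves part (1) of Theorem \ref{main}.

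\smallskip
{\bf The case $s\ge1$.} Now $n\ge2$, because $s<n$. Suppose that $C_b$ is $r$-summing and $b$ is not constant. Some mollification $\tilde b$ of $b$ then satisfies $e:=\nabla\tilde b(x_0)\ne0$ at some point $x_0$. Averaging the translates of $C_b$ against the mollifier gives an $r$-summing operator $U$. Off the diagonal its kernel is $(\tilde b(x)-\tilde b(y))\Omega(x-y)$.

The function $\Omega_1(y)=(e\cdot y)\Omega(y)$ is nonzero and homogeneous of degree $1-n\ne0$, so it is not constant on the annulus. Choose $\phi$ with $\int\Omega_1(-y)\phi(y)\,dy=1$. By Taylor's formula, for $x\in3I$,
$$U\phi_I(x)=2^L\ell(I)\big(1+O(2^{-L})+o(1)\big),$$
where $o(1)\to0$ as $z_I\to x_0$ and $\ell(I)\to0$. For a fixed large $L$, we get $\mu_I\gtrsim\ell(I)$ for all small cubes near $x_0$. Since $s\ge1$, the sum in \eqref{test} diverges on an open set, a contradiction. This proves part (2) for non-exceptional triples.

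\subsection{The exceptional case}\label{exc}

\begin{lemma}\label{stable}
Let $1\le r<q<2$, and let $K\in L^q$ on $\R^n\times\R^n$ or $\T\times\T$. The integral operator $T_K:L^{q'}\to L^q$ with kernel $K$ is $r$-summing if and only if \eqref{ent} holds for some positive $W\in L^1$.
\end{lemma}
\begin{proof}
Each property holds for $K$ if and only if it holds for its real and imaginary parts, so let $K$ be real. Let $\Lambda$ be a symmetric $q$-stable random measure with Lebesgue control measure. Then $\E|\int h\,d\Lambda|^r\asymp\|h\|_{L^q}^r$. Put $k_1(x)=\int|K|^qdy$ and $k_2(y)=\int|K|^qdx$. By \cite[Theorem 11.3.2]{ST}, a measurable version of $Z(x)=\int K(x,y)\Lambda(dy)$ lies in $L^q$ almost surely if and only if
$$\iint|K|^q\log_+\frac{|K|^q}{k_1(x)k_2(y)}\,dx\,dy<\infty.$$
By symmetry, the same is true of $Z'(y)=\int K(x,y)\Lambda(dx)$. This condition is equivalent to \eqref{ent}. In one direction take $W\ge k_1+k_2$, and in the other use $\int k_i\log_+(W/k_i)\le\int W$.

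Assume \eqref{ent}. Then $Z'$ is a $q$-stable random vector in $L^q$, so $\E\|Z'\|_{L^q}^r<\infty$ (see \cite[Chapter 5]{LT}). The stochastic Fubini theorem \cite[Theorem 11.4.1]{ST} gives $\la f,Z'\ra=\int T_Kf\,d\Lambda$. Hence $\|T_Kf\|_{L^q}^r\asymp\E|\la f,Z'\ra|^r$, and $T_K$ is $r$-summing.

Conversely, let $T_K$ be $r$-summing. Put $f_j=\sum_I\Lambda(I)|I|^{-1}\chi_I$, summed over the dyadic cubes of generation $j$ in a region that increases to the whole space. Then $\E|\la f_j,h\ra|^r\lesssim\|h\|_{L^q}^r$, so $\E\|T_Kf_j\|_{L^q}^r\lesssim\pi_r(T_K)^r$. For almost every $x$, $T_Kf_j(x)\to Z(x)$ in probability. Passing to a subsequence and using Fatou's lemma, we get $Z\in L^q$ almost surely.
\end{proof}

Let $(p,q,r)$ be exceptional, so that $\kappa=c=q$ and $s=n/p$. If $C_b$ is $r$-summing, then it is $q$-summing. The triple $(p,q,q)$ is not exceptional and has the same $\kappa,c,s$. Hence $b$ is constant if $s\ge1$, which completes part (2). If $s<1$, then $b\in F^s_{q,q}$. Since $nq=n+sq$, this means that
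$$\iint|b(x)-b(y)|^q|x-y|^{-nq}\,dx\,dy<\infty.$$
Thus $r$-summability implies $K\in L^q$, and so does \eqref{ent}. Whenever $K\in L^q$, almost everywhere convergence of the truncated singular integrals shows that $C_b=T_K$. Part (3) now follows from Lemma \ref{stable}, and Theorem \ref{main} is proved.\qed

\section{Applications}\label{app}

In this section $n=1$, so $0<s<1$. The space $F^s_{\kappa,c}(\T)$ is defined by localization: $b$ belongs to it if $\chi b\in F^s_{\kappa,c}(\R)$ for every smooth $\chi$ supported in a short arc.

\subsection{Hankel operators}
Let $P$ be the Riesz projection. For $g\in H^1$, the Hankel operator $H_{\bar g}f=(I-P)(\bar gf)$ is defined on analytic polynomials $f$.

\begin{theorem}\label{hankel}
Let $1<p,q<\infty$, $r\ge1$ and $g\in H^1$.
\begin{enumerate}
\item If $(p,q,r)$ is not exceptional, then $H_{\bar g}:H^p\to L^q$ is $r$-summing if and only if $g\in F^s_{\kappa,c}(\T)$.
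\item If $(p,q,r)$ is exceptional, then $H_{\bar g}:H^p\to L^q$ is $r$-summing if and only if the kernel $(g(\zeta)-g(\zeta'))/(\zeta-\zeta')$ satisfies \eqref{ent} on $\T\times\T$ for some positive $W\in L^1(\T)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $b=\bar g$. Then $[b,P]=H_bP$, so we may study $[b,P]:L^p\to L^q$ instead.

(1) Either condition implies $b\in L^q\cap L^a$. If $H_b$ is bounded, apply it to $1$ and apply its adjoint to $\bar z$. If $g\in F^s_{\kappa,c}(\T)$, use the Sobolev embedding and $s-1/\kappa=1/p-1/q>-1/\max(a,q)$.

If $S$ is smooth on $\T\times\T$, its Fourier expansion shows that the kernels $b(x)S(x,y)$ and $S(x,y)b(y)$ define nuclear operators from $L^p$ to $L^q$. For smooth $\chi$ we have $[\chi b,P]=\chi[b,P]+[\chi,P]b$, and $[\chi,P]$ has a smooth kernel. By a partition of unity, $[b,P]$ is $r$-summing if and only if $[\chi b,P]$ is $r$-summing for every smooth $\chi$ supported in a short arc $J$.

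Fix such a $\chi$, put $b_1=\chi b$, and identify $3J$ with a real interval. Let $\chi_0$ be smooth, supported in $3J$ and equal to $1$ on $2J$. Let $T$ be the operator on $\R$ with $\Omega(t)=i/(2\pi t)$, and put $C^0=\chi_0[b_1,T]\chi_0$.

On the circle, $P$ has the off-diagonal kernel $(2\pi)^{-1}(1-e^{i(x-y)})^{-1}$, which differs from $\Omega(x-y)$ by a function smooth near the diagonal. Thus $[b_1,P]-C^0$ has a kernel of the form $b(x)S_1(x,y)+S_2(x,y)b(y)$ with smooth $S_1,S_2$, and is nuclear. On the line, $[b_1,T]-C^0$ has the kernel
$$b_1(x)\Omega(x-y)(1-\chi_0(y))-(1-\chi_0(x))\Omega(x-y)b_1(y).$$
In each term, expand $\Omega(x-y)$ in a geometric series in the variable that lies in $J$. This shows that the operator is nuclear as well.

Hence $[b_1,P]$ is $r$-summing if and only if $[b_1,T]$ is. By Theorem \ref{main}, this happens if and only if $b_1\in F^s_{\kappa,c}(\R)$.

(2) The modulus of the kernel of $[b,P]$ is a constant multiple of $|g(\zeta)-g(\zeta')|/|\zeta-\zeta'|$. By (1) with $r=q$, this kernel is in $L^q$ whenever $H_b$ is $r$-summing. Now apply Lemma \ref{stable}.
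\end{proof}

\subsection{Volterra-type operators}
For $g$ analytic in the disc, let $J_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta$. The $r$-summing operators $J_g$ on Fock spaces were found in \cite{CHW}. On Hardy spaces they have the same symbols as the $r$-summing Hankel operators.

\begin{theorem}\label{vol}
If $(p,q,r)$ is not exceptional, then $J_g:H^p\to H^q$ is $r$-summing if and only if $g$ is an $H^1$ function with boundary values in $F^s_{\kappa,c}(\T)$.
\end{theorem}
\begin{proof}
For a dyadic arc $I$, let $R_I$ be the upper half of its Carleson box, and put $\gamma_I(F)=(\int_{R_I}|F'|^2dA)^{1/2}$. We use two standard descriptions by area functions (see \cite{OF}). First, for $1<u<\infty$,
\begin{equation}\label{area}
\|F-F(0)\|_{H^u}\asymp\big\|(|I|^{1/u}\gamma_I(F))_I\big\|_{u,2}.
\end{equation}
Second, the stated condition on $g$ is equivalent to $\|\lambda\|_{\kappa,c}<\infty$, where $\lambda_I=|I|^{1/q-1/p}\gamma_I(g)$.

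Let $\zeta_I(t)$, $0\le t\le1$, traverse the boundary of a slight enlargement of $R_I$ at constant speed. By Cauchy's formula, $\gamma_I(J_gf)\lesssim\gamma_I(g)\int_0^1|f(\zeta_I(t))|\,dt$. Therefore
$$\|J_gf\|_{H^q}\lesssim\int_0^1\big\|(\lambda_I\la f,m_I^t\ra)_I\big\|_{q,2}\,dt,$$
where $m_I^t$ is $|I|^{1/p}$ times the Poisson kernel at $\zeta_I(t)$. These functions satisfy \eqref{bump} uniformly in $t$. Proposition \ref{up} and Minkowski's inequality give $\pi_r(J_g)\lesssim\|\lambda\|_{\kappa,c}$.

Conversely, let $\zeta_I$ be the centre of $R_I$ and put $\phi_I(z)=(1-|\zeta_I|)^2(1-\bar\zeta_Iz)^{-2}$. For $h\in L^a$ and $F=zP\bar h$, we have
$$|\la h,\phi_I\ra|\asymp|I|^2|F'(\zeta_I)|\lesssim|I|\gamma_I(F).$$
Thus \eqref{area} with $u=a$ gives \eqref{LP}. Since $|\phi_I|\asymp1$ on $R_I$, the Khintchine--Kahane inequality and \eqref{area} with $u=q$ give
\begin{align*}
\E\Big\|J_g\sum_J\epsilon_Jx_J|J|^{-1/p}\phi_J\Big\|_{H^q}
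&\asymp\Big\|\Big(\sum_I\chi_I\int_{R_I}\sum_J|x_J|^2|J|^{-2/p}|\phi_Jg'|^2dA\Big)^{1/2}\Big\|_{L^q}\\
&\gtrsim\|\lambda x\|_{q,2}.
\end{align*}
Proposition \ref{low} now yields $\|\lambda\|_{\kappa,c}\lesssim\pi_r(J_g)$.
\end{proof}

We have not treated Volterra-type operators for exceptional triples, nor the endpoints $p=1$ and $q=1$ for any of the operators above.

\end{document}
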